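\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\RHom}{\mathbf{R}\mathcal{H}om}
\newcommand{\Db}{D^b_{\operatorname{coh}}}
\newcommand{\DbZ}{D^b_{\operatorname{coh},Z}}
\newcommand{\Dqc}{D_{\operatorname{qc}}}
\newcommand{\cA}{\mathcal{A}}
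\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Tensor $t$-structures on non-Noetherian schemes]{Classification of $t$-structures on \\ derived categories of non-Noetherian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the tensor $t$-structures on the bounded derived category of coherent sheaves, with prescribed support, for every coherent scheme of pointwise finite depth. No Noetherian or excellence hypothesis is imposed. The answer is topological in the presence of dualizing complexes, and in particular for schemes of finite presentation over any valuation ring. The same method classifies tensor $t$-structures on perfect complexes without assuming coherence. An example shows that these classifications fail in infinite depth.
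\end{abstract}

\maketitle

\section{Introduction}

\subsection{What is known}

Let $X$ be a Noetherian scheme and $Z\subseteq X$ a closed subset. A tensor $t$-structure on $\DbZ(X)$ is determined by a Thomason filtration, and the problem is to decide which filtrations occur. In the presence of a dualizing complex, the perverse coherent $t$-structures provide examples \cite{AB,Gabber,Kashiwara}. There are no others, by \cite{AJS10} for rings and \cite{Sahoo} for schemes: the filtrations which occur are those satisfying the weak Cousin condition.

Takahashi \cite{Takahashi} obtained the same answer for CM-excellent rings of finite Krull dimension, using Faltings' annihilator theorem. Hrbek and Martini \cite{HM} showed that this description needs CM-excellence. Clark, Lank, Manali Rahul and Parker \cite[Theorem 1.2]{CLMP} extended it to $\DbZ(X)$ for finite-dimensional CM-excellent schemes, and also treated $\Perf_Z(X)$. A version for Noetherian algebraic spaces appears in \cite{Lank}.

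All of these results are Noetherian. Thomason filtrations classify the compactly generated $t$-structures over any commutative ring \cite{Hrbek}, and particular perverse $t$-structures have been used over non-discrete valuation rings, see e.g.\ \cite[Proposition 3.22]{BMP}. However, we know of no classification on $\Db$ in this setting. The weak Cousin condition already gives the wrong answer for a valuation ring of rank two (Example~\ref{ex:valuation}).

\subsection{What we do}

From now on, $X$ is a quasi-compact quasi-separated scheme and $Z\subseteq X$ is any Thomason subset. A Thomason filtration $\phi$ on $Z$ determines a $t$-structure on $\Dqc^+(X)$ with aisle
\[
\cU_\phi=\{E : \Supp H^n(E)\subseteq\phi(n)\text{ for all }n\}.
\]
It can also be recorded by the function $p(x)=\sup\{n: x\in\phi(n)\}$. We call the functions $Z\to\ZZ\cup\{\pm\infty\}$ arising in this way \textbf{Thomason functions}. Our main tool is a finiteness criterion for the truncation functors, Proposition~\ref{prop:criterion}, which takes the place of Noetherian induction.

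\subsubsection{Faltings filtrations}

Recall that $X$ is \textbf{coherent} if its affine opens are spectra of coherent rings. Coherent sheaves are then the finitely presented ones.

\begin{definition}\label{def:faltings}
Let $\phi$ be a Thomason filtration on $Z$.
\begin{enumerate}
\item It is \textbf{tame} if $\bigcap_n\phi(n)$ is stable under generalization in $Z$, e.g.\ if it is empty.
\item It is \textbf{Faltings} if, for every affine open $\Spec R\subseteq X$, every finitely presented $R$-module $M$ supported in $Z$, and every $j\in\ZZ$,
\[
V\Big(\Ann_R\bigoplus_{n-i\geq j}H^i_{\phi(n)}(M)\Big)\subseteq\phi(j).
\]
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:main}
Let $X$ be any coherent scheme. If the $t$-structure of $\phi$ restricts to $\DbZ(X)$, then $\phi$ is Faltings. The converse holds when $\phi$ is tame.
\end{proposition}

We say that a coherent scheme $X$ has \textbf{finite depth along $Z$} if every nonzero stalk of an object of $\DbZ(X)$ has finite depth (see \S\ref{sec:depth}). No uniform bound is required. This holds if all local rings have finite Krull dimension. It also holds for schemes of finite presentation over a valuation ring of arbitrary rank. Our main result is the following.

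\begin{theorem}\label{thm:main}
Let $X$ be a coherent scheme of finite depth along $Z$. Then $\phi\mapsto\cU_\phi\cap\DbZ(X)$ is a bijection
\[
\{\text{tame Faltings filtrations on }Z\}\longrightarrow\{\otimes\text{-aisles on }\DbZ(X)\}.
\]
\end{theorem}

On a finite-dimensional CM-excellent scheme, Kawasaki's form of the annihilator theorem identifies the tame Faltings filtrations with the weak Cousin ones. Thus \cite[Theorem 1.2]{CLMP} is a special case, see Remark~\ref{rem:noetherian}.

\subsubsection{Codimension functions}

Call $d\colon X\to\ZZ$ a \textbf{codimension function} on a coherent scheme if $X$ is covered by affine opens carrying dualizing complexes $\omega$ with $d(x)=\depth_x\omega$. The monotone and comonotone perversities of \cite{AB} then have the following analogue.

\begin{theorem}\label{thm:dual}
Let $X$ be a coherent scheme with a codimension function $d$. The $\otimes$-aisles on $\DbZ(X)$ correspond bijectively to the functions $p$ on $Z$ such that both $p$ and $d-p$ are Thomason.
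\end{theorem}

\begin{corollary}\label{cor:prufer}
Let $\Lambda$ be a Pr\"ufer domain, e.g.\ a valuation ring, and let $f\colon X\to\Spec\Lambda$ be of finite presentation. Let $\varepsilon$ be $0$ at the generic point of $\Spec\Lambda$ and $1$ elsewhere. Then Theorem~\ref{thm:dual} applies with
\[
d(x)=\varepsilon(f(x))-\operatorname{trdeg}\big(\kappa(x)/\kappa(f(x))\big).
\]
\end{corollary}

\subsubsection{Restriction to perfects}

For perfect complexes, coherence can be dropped as well. Say that $X$ is \textbf{regular along $Z$ at $x\in Z$} if every finitely presented $\cO_{X,x}$-module supported in $Z$ is perfect. For a Noetherian local ring this is ordinary regularity.

\begin{theorem}\label{thm:perf}
Let $X$ be a quasi-compact quasi-separated scheme such that $d(x)=\depth_x\cO_X$ is finite on $Z$. The $\otimes$-aisles on $\Perf_Z(X)$ correspond bijectively to the functions $p$ on $Z$ such that both $p$ and $d-p$ are Thomason, and $X$ is regular along $Z$ at every point where $p$ is finite.
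\end{theorem}

For Noetherian schemes this gives \cite[Theorem 1.3 and Corollary 1.4]{CLMP}, see Remark~\ref{rem:perf}. Related results on the existence of bounded $t$-structures are in \cite{Smith,Neeman24,BCMPZ}.

\subsubsection{Infinite depth}

One might hope that on every coherent scheme the $\otimes$-aisles correspond to all Faltings filtrations. Likewise, one might hope that Theorems~\ref{thm:dual} and~\ref{thm:perf} persist when $d$ takes the value $\infty$. Both hopes are false.

\begin{proposition}\label{prop:counter}
There is a coherent domain $R$ with $\Db(R)=\Perf(R)$ for which the following hold, where $d(x)=\depth_xR$.
\begin{enumerate}
\item The function $d$ is Thomason. Its filtration is not tame, but its $t$-structure restricts to $\Db(R)$.
\item There are Thomason functions $p,q\geq0$ with $p+q=d$ such that the filtration of $p$ is Faltings, but its $t$-structure does not restrict to $\Db(R)$.
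\end{enumerate}
\end{proposition}

We do not obtain an explicit criterion for non-tame filtrations in infinite depth. Remark~\ref{rem:bounded} shows that, beyond the Faltings condition, boundedness of the truncations is the only obstruction.

\section{Preliminaries}

\subsection{Notation/convention}

The support of a complex is the set of points where its stalk is nonzero. We write $\sup E$ and $\inf E$ for the extreme degrees of its nonzero cohomology sheaves. Symbols such as $D^{\geq n}$ refer to the standard $t$-structure. Tensor products of complexes are derived. The Koszul complex on a finite sequence $\mathbf a$ is $K(\mathbf a)\in D^{\leq0}$. A \textbf{localization} of $X$ means an affine open or a scheme $\Spec\cO_{X,x}$. Subsets and filtrations keep their names when restricted to a localization.

To treat two cases at once, $\cD$ denotes either $\Perf$ or, when $X$ is coherent, $\Db$. Objects of $\cD(X)$ are bounded and pseudo-coherent, so their top cohomology is finitely presented. For $E\in\cD(R)$, $F\in D^+(R)$ and a prime $y$, we have $\Hom(E,F)_y=\Hom(E_y,F_y)$. We refer to this as clearing denominators.

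An aisle $\cA$ on $\cD_Z(X)$ is a \textbf{$\otimes$-aisle} if it is stable under tensoring with $\Perf(X)\cap D^{\leq0}$. On an affine scheme every aisle has this property. The proof of Proposition~\ref{prop:aisles} uses only stability under $\Perf_Z(X)\cap D^{\leq0}$, so the variants of the definition in \cite{CLMP} give the same notion.

\subsection{Thomason filtrations}

A \textbf{Thomason subset} is a union of constructible closed subsets. Equivalently, it is stable under specialization and open in the constructible topology, so the notion is Zariski local. We often use the following consequence of compactness of that topology. If a closed subset of $X$, or of a localization, lies in a Thomason subset $W$, then it lies in a constructible closed subset of $X$ contained in $W$.

For $E\in\cD(X)$, the sets $\{x:\sup E_x\geq n\}$ are constructible and closed. A \textbf{Thomason filtration on $Z$} is a decreasing sequence $(\phi(n))_{n\in\ZZ}$ of Thomason subsets of $X$ contained in $Z$. Its function is always denoted $p$, and we put $p=-\infty$ outside $Z$.

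For a Thomason subset $W$, let $\RG_W$ be the right adjoint to the inclusion of the complexes supported in $W$ into $\Dqc(X)$, cf.\ \cite{BF}. Its cohomology sheaves are written $H^i_W$. On an affine scheme, $H^i_W(F)$ is a filtered colimit of modules $\Hom(K(\mathbf a)[-i],F)$ with $V(\mathbf a)\subseteq W$. The functor $\RG_W$ preserves $D^{\geq n}$, commutes with coproducts and flat pullback, and satisfies $\RG_W\RG_{W'}=\RG_{W\cap W'}$. On $\Dqc^+(X)$ it commutes with $\RHom(E,-)$ for $E\in\cD(X)$.

\begin{lemma}\label{lem:approx}
Let $W\subseteq X$ be a Thomason subset.
\begin{enumerate}
\item A finitely presented module on a localization of $X$, supported in $W$, extends to a finitely presented sheaf on $X$ supported in $W$.
\item A finitely presented sheaf on $X$ supported in $W$ is isomorphic to $H^0(P)$ for some $P\in\Perf_W(X)\cap D^{\leq0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
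We may assume that $W$ is cut out by a quasi-coherent ideal $\mathcal I$ of finite type which kills the given module. For (1), take any finitely presented extension \cite[Tag 01PI]{Stacks} and reduce it modulo $\mathcal I$.

For (2), Noetherian approximation \cite[Appendix C]{TT} shows that the closed subscheme and the sheaf on it are pulled back from a Noetherian scheme. There the sheaf receives a map, with cone in $D^{\leq-2}$, from a perfect complex supported on the closed subscheme \cite[Tag 08ES]{Stacks}. Let $P$ be the derived pullback of this complex.
\end{proof}

\subsection{Depth}\label{sec:depth}

For $F\in\Dqc^+(X)$ put
\[
\depth_xF=\sup_I\ \inf\RG_{V(I)}(F_x),
\]
where $I$ runs over the proper finitely generated ideals of $\cO_{X,x}$. The quantity $\inf\RG_{V(I)}(F_x)$ is nondecreasing in $I$. For modules this is the polynomial grade of \cite{Northcott}. The following formulas are familiar in the Noetherian case \cite{FI}.

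\begin{lemma}\label{lem:depth}
Let $F\in\Dqc^+(X)$.
\begin{enumerate}
\item For a Thomason subset $W$, one has $\inf\RG_WF=\inf_{x\in W}\depth_xF$.
\item If $E\in\cD(X)$ and $E_x\neq0$, then $\depth_x\RHom(E,F)=\depth_xF-\sup E_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $i=\inf\RG_WF$. For $x\in W$ and all large $I$, we have $V(I)\subseteq W$, so $\RG_{V(I)}(F_x)=\RG_{V(I)}((\RG_WF)_x)$. Hence $\depth_xF\geq i$. If $i$ is finite, take a nonzero section $m$ of $H^i_W(F)$ over an affine open, and a prime $x$ minimal over $\Ann m$. Then $x\in W$, and $m_x\neq0$ is killed by a power of each $I$. Thus $\depth_xF=i$.

(2) Put $j=\sup E_x$. The finitely presented module $H^j(E_x)$ surjects onto $\cO_{X,x}/I$ for all large $I$. For such $I$, put $i=\inf\RG_{V(I)}(F_x)$. The complex $\RHom(E_x,\RG_{V(I)}F_x)$ lies in degrees at least $i-j$. If $i$ is finite, its cohomology in that degree is $\Hom(H^j(E_x),H^i_{V(I)}(F_x))$. This is nonzero because the second module has a nonzero element killed by $I$. Take the supremum over $I$.
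\end{proof}

\begin{example}
Suppose $\dim\cO_{X,x}<\infty$, and let $E\in\cD(X)$ have $E_x\neq0$. For $\mathbf a$ in the maximal ideal, $K(\mathbf a)\otimes E_x\neq0$ by Nakayama's lemma, so $\RG_{V(\mathbf a)}(E_x)\neq0$. This complex lies in degrees at most $\sup E+\dim\cO_{X,x}+1$, since sheaf cohomology on a spectral space vanishes above its dimension \cite{Scheiderer}. Hence $\depth_xE<\infty$.
\end{example}

\section{Key ingredients}

Fix a Thomason filtration $\phi$ on $Z$, write $\cU=\cU_\phi$, and put
\[
\cV=\{F\in\Dqc^+(X):\RG_{\phi(n)}F\in D^{>n}\text{ for all }n\}.
\]
Membership in $\cU$ means that $\sup E_x\leq p(x)$ for all $x$. By Lemma~\ref{lem:depth}, membership in $\cV$ means that $\depth_xF\geq p(x)+1$ for all $x$. The construction in the next lemma follows \cite{Gabber,Kashiwara,AJS10}.

\begin{lemma}\label{lem:tau}
One has $\Hom(\cU,\cV)=0$, and every $F\in\Dqc^+(X)$ lies in a triangle $\tau F\to F\to\tau'F$ with $\tau F\in\cU$ and $\tau'F\in\cV$. Moreover:
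\begin{enumerate}
\item The functor $\tau$ preserves $D^{\geq a}$. For each $n$, there is a map $A_{n-1}\to F$ such that
\[
H^n(\tau F)=H^n_{\phi(n)}(\operatorname{cone}(A_{n-1}\to F)).
\]
Here $A_{n-1}$ has the cohomology of $\tau F$ in degrees below $n$, and no other cohomology. The sheaf $H^n(\tau F)$ depends only on $F$ and the $\phi(m)$ with $m\leq n$.
\item The functor $\tau$ commutes with restriction to localizations. In particular, $\Supp\tau F\subseteq\Supp F$.
\item Let $F'\to F\to F''$ be a triangle. If $F'\in\cU$, there is a triangle $F'\to\tau F\to\tau F''$. If $F''\in\cV$, then $\tau F'\cong\tau F$.
\item If $F_y\in D^{>p(y)}$, then $F_y\in\cV$. If $p$ has constant value $n\in\ZZ$ on $\Supp F$, then $\tau F$ is the standard truncation of $F$ in degrees at most $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a quasi-coherent sheaf $M$ is supported in $\phi(n)$, then
\[
\Hom(M[-n],F)=\Hom(M[-n],\RG_{\phi(n)}F).
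\]
So a bounded object of $\cU$ has no nonzero maps to any $F\in\Dqc(X)$ satisfying $\RG_{\phi(n)}F\in D^{>n}$ for all $n$. A general object of $\cU$ is the homotopy colimit of its bounded truncations. Orthogonality follows.

Given $F\in D^{\geq a}$, start with $F_{a-1}=F$. Suppose that $\RG_{\phi(m)}F_{n-1}\in D^{>m}$ for all $m<n$. Then $\RG_{\phi(n)}F_{n-1}\in D^{\geq n}$, and $G_n=H^n_{\phi(n)}(F_{n-1})$ is a subsheaf of $H^n_{\phi(n-1)}(F_{n-1})$. Let $F_n$ be the cone of $G_n[-n]\to F_{n-1}$. We have $\RG_{\phi(m)}F_n\in D^{>m}$ for all $m\leq n$. Indeed, this holds for $m=n$ by construction, for $m=n-1$ by the inclusion just noted, and for smaller $m$ by degree.

Hence $\tau'F=\operatorname{hocolim}F_n$ lies in $\cV$. The fibre $\tau F$ of $F\to\tau'F$ has cohomology $G_n$ in each degree $n\geq a$, and none below, so it lies in $\cU$. Taking $A_n$ to be the fibre of $F\to F_n$ proves (1). Parts (2) and (4) follow from the stalkwise descriptions of $\cU$ and $\cV$. Part (3) follows from the octahedral axiom and orthogonality.
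\end{proof}

Thus the $t$-structure of $\phi$ restricts to $\cD_Z(X)$ exactly when $\tau$ preserves $\cD_Z(X)$.

\begin{proposition}\label{prop:aisles}
The assignment $\phi\mapsto\cU_\phi\cap\cD_Z(X)$ is a bijection from the Thomason filtrations on $Z$ for which $\tau$ preserves $\cD_Z(X)$ to the $\otimes$-aisles on $\cD_Z(X)$.
\end{proposition}

\begin{proof}
Such a filtration clearly gives a $\otimes$-aisle. For a finitely presented closed subscheme $W\subseteq\phi(n)$, Lemma~\ref{lem:approx} gives an object of this aisle whose $n$-th cohomology is $\cO_W$. So the aisle determines $\phi$.

Conversely, let $\cA$ be a $\otimes$-aisle and put $\phi(n)=\bigcup_{E\in\cA}\{x:\sup E_x\geq n\}$. Then $\cA\subseteq\cU$. Take $E\in\cA$ and $F\in\cA^\perp\cap\cD_Z(X)$, and put $G=\RHom(E,F)$.

Suppose $i=\inf G\leq0$. There is a nonzero map $M\to H^i(G)$ with $M$ finitely presented. After reducing $M$ modulo a power of a finite type ideal defining $\Supp E$, we may assume $\Supp M\subseteq Z$. Lemma~\ref{lem:approx} gives a nonzero map $P[-i]\to G$ with $P\in\Perf_Z(X)\cap D^{\leq0}$. Its adjoint $P[-i]\otimes E\to F$ is nonzero and has source in $\cA$, a contradiction.

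Hence $G\in D^{\geq1}$. Lemma~\ref{lem:depth} gives $\depth_xF>\sup E_x$ for all $x$ and all $E\in\cA$, so $F\in\cV$. The truncation triangles for $\cA$ are therefore truncation triangles for $\phi$. It follows that $\tau$ preserves $\cD_Z(X)$ and that $\cA=\cU\cap\cD_Z(X)$.
\end{proof}

For the rest of this section, $X=\Spec R$.

\begin{lemma}\label{lem:lift}
Let $y\in\Spec R$.
\begin{enumerate}
\item Every $A\in\cD(R_y)\cap\cU$ is a direct summand of $P_y$ for some $P\in\cD(R)\cap\cU$.
\item For every $B\in\cD_Z(R_y)$, there is $N\in\cD_Z(R)$ with $N_y\cong B\oplus B[-1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By clearing denominators, the objects $P_y$ with $P\in\cD(R)\cap\cU$ are closed under extensions, up to isomorphism. If $\cD=\Db$, they include each $H^n(A)[-n]$ by Lemma~\ref{lem:approx}, and hence $A$.

Suppose $\cD=\Perf$. Let $\mathcal S$ consist of the complexes $K(\mathbf a)_y[-n]$ with $\mathbf a$ in $R$ and $V(\mathbf a)\subseteq\phi(n)$. This is a set of compact objects stable under $[1]$. Its closure under coproducts and extensions is therefore an aisle in $D(R_y)$ \cite[Theorem A.1]{AJS03}. Every compact object of that aisle is a summand of a finite extension of objects of $\mathcal S$ \cite[Proposition 1.9]{Neeman21}.

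If $F\in\mathcal S^\perp$, then $\RG_{\phi(n)}F\in D^{>n}$ for all $n$, by the colimit description of local cohomology. So $\Hom(A,F)=0$ by the first paragraph of the proof of Lemma~\ref{lem:tau}. Thus $A$ lies in the aisle, which proves (1).

(2) Apply (1) to the constant filtration $Z$ to write $P_y=B\oplus B'$ with $P\in\cD_Z(R)$. Up to a unit, the projection onto $B'$ lifts to an endomorphism of $P$. Let $N$ be its fibre.
\end{proof}

\begin{proposition}\label{prop:criterion}
Assume that $\phi$ is tame and that the following hold.
\begin{enumerate}
\item[(a)] If $F\in\cD_Z(R)$ and $F_y\in\cV$, there is $s\notin y$ such that each $H^i(\tau F)$ is killed by a power of $s$.
\item[(b)] If $p(x)$ is finite, there is a proper finitely generated ideal $I\subseteq R_x$ such that all finitely presented $R_x$-modules supported in $V(I)$ lie in $\cD(R_x)$.
\end{enumerate}
Then $\tau$ preserves $\cD_Z(R)$. Condition \textup{(b)} is automatic if $\cD=\Db$.
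\end{proposition}

\begin{proof}
For $E\in\cD_Z(R)$, put $\Omega(E)=\{y:(\tau E)_y\in\cD(R_y)\}$.

\emph{Step 1: spreading out.} Let $y\in\Omega(E)$, and write the truncation triangle at $y$ as $A\to E_y\to B\to A[1]$. Choose $P$ and $N$ for $A$ and $B$ as in Lemma~\ref{lem:lift}. Up to a unit, the composite $N_y\to B\to A[1]\to P_y[1]$ lifts to a map $N\to P[1]$. Let $E'$ be the fibre of this map.

Then $E_y$ is a summand of $E'_y$, so $s\cdot\mathrm{id}_E$ factors through $E'$ for some $s\notin y$. Hence $s\cdot\mathrm{id}_{\tau E}$ factors through $\tau E'$. Lemma~\ref{lem:tau}(3) gives a triangle
\[
P\to\tau E'\to\tau N.
\]
Since $N_y\in\cV$, condition (a) lets us replace $s$ by a multiple, still outside $y$, so that each $H^i(\tau N)$ is killed by a power of $s$. We draw two conclusions.
\begin{enumerate}
\item[(i)] The complex $(\tau E)_s$ is a summand of $P_s$. So $\Omega(E)$ is open, and $\tau E\in\cD(R)$ if $\Omega(E)=\Spec R$.
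\item[(ii)] If $p$ is bounded above, then $\tau N$ is bounded, so a power of $s$ kills its identity map. Hence $s^k\cdot\mathrm{id}_{\tau E}$ factors through $P$ for some $k$.
\end{enumerate}

\emph{Step 2: reduction to a local ring.} Suppose $\Omega(E)\neq\Spec R$, and choose a prime $x$ minimal in its closed complement. If $p(x)=-\infty$, then $(\tau E)_x=0$. If $p(x)=\infty$, then $(\tau E)_x=E_x$ by tameness. So $p(x)$ is finite.

Condition (a) passes to $R_x$ by Lemma~\ref{lem:lift}(2). We may thus assume that $R$ is local with closed point $x$, that $p\leq p(x)$, and that $\Omega(E)$ is the punctured spectrum. Enlarge the ideal $I=(a_1,\dots,a_r)$ from (b) so that $p=p(x)$ on $V(I)$. By (b) and descending induction on the degree, the cohomology modules of an object of $\cD_{V(I)}(R)$ lie in $\cD(R)$. So $\tau$ preserves $\cD_{V(I)}(R)$, by Lemma~\ref{lem:tau}(4).

\emph{Step 3: a Koszul factorization.} We construct maps $E=E_0\to\dots\to E_r$ in $\cD_Z(R)$ with $\Omega(E_i)=\Omega(E)$. Given $E_{i-1}$, consider the $s\in R$ such that $s\cdot\mathrm{id}_{\tau E_{i-1}}$ factors through an object of $\cD(R)\cap\cU$. They form an ideal. By (ii), it lies in no nonmaximal prime, so it contains a positive power $b_i$ of $a_i$.

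Choose $P_i\to\tau E_{i-1}$, with $P_i\in\cD(R)\cap\cU$, through which $b_i\cdot\mathrm{id}$ factors. Let $E_i$ be the cone of $P_i\to E_{i-1}$. We obtain a triangle
\[
P_i\to\tau E_{i-1}\xrightarrow{u_i}\tau E_i,\qquad b_iu_i=0.
\]
In particular, $\Omega(E_i)=\Omega(E)$, and $u_i$ factors through the canonical map $K(b_i)^\vee\otimes\tau E_i\to\tau E_i$. Combining these factorizations, $u=u_r\cdots u_1$ factors through $K(\mathbf b)^\vee\otimes\tau E_r\to\tau E_r$.

The composite $\tau E\xrightarrow{u}\tau E_r\to E_r$ therefore factors through $K(\mathbf b)^\vee\otimes E_r$. Applying $\tau$, we find that $u$ factors through $\tau(K(\mathbf b)^\vee\otimes E_r)$, which lies in $\cD(R)$ by Step 2. So $u$ is zero in the Verdier quotient $D(R)/\cD(R)$. It is also invertible there, because each $P_i$ lies in $\cD(R)$. As $\cD(R)$ is thick, we get $\tau E\in\cD(R)$, contradicting the choice of $x$.
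\end{proof}

\section{Faltings filtrations}

In this section $X$ is coherent. On an affine open $\Spec R$, put
\[
T(F)=\bigoplus_{i\leq n}H^i_{\phi(n)}(F).
\]
This is an $R$-linear cohomological functor which vanishes on $\cV$, and $T(F[-1])$ is a summand of $T(F)$. The Faltings condition says that $\Ann T(M[-j])\not\subseteq y$ whenever $j>p(y)$. We first extend it from modules to complexes. The use of annihilators to control truncations comes from \cite{Takahashi}, where a similar Koszul reduction also appears.

\begin{lemma}\label{lem:annihilator}
Let $\phi$ be tame and Faltings. If $F\in\DbZ(R)$ and $F_y\in\cV$, then $\Ann T(F)\not\subseteq y$.
\end{lemma}

\begin{proof}
Put $\mathfrak g=\Ann T(F)$ and suppose $\mathfrak g\subseteq y$. The hypothesis passes to generalizations of $y$, so we may take $y$ minimal over $\mathfrak g$. We claim that there is $G\in\DbZ(R)$ such that $T(G)$ surjects onto $T(F)$ and $H^j(G)_y=0$ for all $j\leq p(y)$.

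If $p(y)=-\infty$, take $G=F$. If $p(y)=\infty$, tameness gives $F_y\in\cU\cap\cV=0$, and again we take $G=F$.

Suppose $p(y)$ is finite. The radical of $\mathfrak gR_y$ is the maximal ideal, so there are $a_1,\dots,a_r\in\mathfrak g$ with $V(\mathbf a)\cap\Spec R_y\subseteq\phi(p(y))$. Put $G_0=F$, and let $G_k$ be the fibre of multiplication by $a_k^{2^{k-1}}$ on $G_{k-1}$. Consider the exact sequences
\[
T(G_{k-1}[-1])\to T(G_k)\to T(G_{k-1})\xrightarrow{a_k^{2^{k-1}}}T(G_{k-1}).
\]
They show inductively that $\mathfrak g^{2^k}$ kills $T(G_k)$ and that $T(G_k)\to T(G_{k-1})$ is onto. Put $G=G_r$. Its stalk $G_y$ lies in $\cV$ and is supported where $p=p(y)$. So $G_y\in D^{>p(y)}$ by Lemma~\ref{lem:tau}(4), proving the claim.

Each $T(H^j(G)[-j])$ is killed by an element outside $y$. For $j>p(y)$ this is the Faltings condition. For $j\leq p(y)$ such an element kills $H^j(G)$ itself. A product of finitely many of these elements kills $T(G)$, and hence $T(F)$, a contradiction.
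\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Suppose $\tau$ preserves $\DbZ(X)$. Take $R$, $M$ and $j$ as in Definition~\ref{def:faltings}, and a prime $y\notin\phi(j)$. Since $M$ extends to $X$ by Lemma~\ref{lem:approx}, the complex $\tau(M[-j])$ lies in $\Db(R)$. Its stalk at $y$ vanishes by Lemma~\ref{lem:tau}(4), so some $s\notin y$ kills its identity map. As $T$ vanishes on $\cV$, the module $T(M[-j])$ is a quotient of $T(\tau(M[-j]))$, and is also killed by $s$. Thus $\phi$ is Faltings.

Conversely, let $\phi$ be tame and Faltings. It suffices to verify Proposition~\ref{prop:criterion}(a) on each affine open. Given $F$ and $y$ as there, Lemma~\ref{lem:annihilator} provides $s\notin y$ killing $T(F)$. By Lemma~\ref{lem:tau}(1), there are exact sequences
\[
H^n_{\phi(n)}(F)\to H^n(\tau F)\to H^{n+1}_{\phi(n)}(A_{n-1}).
\]
If each $H^i(\tau F)$ with $i<n$ is killed by a power of $s$, then so is the identity of the bounded complex $A_{n-1}$, and hence so is $H^n(\tau F)$. Since $\tau F$ is bounded below, induction finishes the proof.
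\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:main} and~\ref{prop:aisles}, it remains to show that $\phi$ is tame if $\tau$ preserves $\DbZ(X)$. Otherwise there is a specialization $y\rightsquigarrow x$ in $Z$ with $p(y)<\infty=p(x)$. Choose $P\in\Perf_Z(X)$ with $P_y\neq0$, shifted into degrees greater than $p(y)$. Then $(\tau'P)_y=P_y\neq0$, so $(\tau'P)_x\neq0$. But $\tau'P\in\cV\cap\DbZ(X)$ has infinite depth at $x$, contrary to the hypothesis.
\end{proof}

\begin{remark}\label{rem:noetherian}
Let $X$ be Noetherian, CM-excellent and finite-dimensional, and let $Z$ be closed. On an affine open $\Spec R$, take a finitely generated module $M$, specialization closed sets $W$ and $Y$, and an integer $m$. By \cite{Kawasaki} (see also \cite[Theorem 1.1]{Takahashi}), the following are equivalent:
\begin{itemize}
\item some ideal $\mathfrak b$ with $V(\mathfrak b)\subseteq Y$ kills $H^i_W(M)$ for all $i<m$;
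\item $\height(x/z)+\depth M_z\geq m$ for all primes $z\subseteq x$ with $x\in W$ and $z\notin Y$.
\end{itemize}
Take $W=\phi(n)$, $Y=\phi(j)$ and $m=n-j+1$. Let $n$ and $j$ vary, and let $M$ range over the modules supported in $Z$, which include the $R/z$ with $z\in Z$. The second condition becomes $p(x)\leq p(z)+\height(x/z)$ for all $z\subseteq x$ in $Z$. This is the weak Cousin condition across $Z$.

So Faltings filtrations are weak Cousin. Conversely, if $\phi$ is weak Cousin, then on each connected component of $Z$ the function $p$ is bounded or is constantly $\pm\infty$. Hence $\phi$ is tame. The Faltings condition can be checked on each component. It is trivial where $p=\pm\infty$, and elsewhere involves finitely many $n$ for each $j$, so it follows from the first condition above. We recover \cite[Theorem 1.2]{CLMP}.
\end{remark}

\begin{remark}\label{rem:bounded}
Let $\phi$ be any Faltings filtration on a coherent scheme. Replacing $\phi(n)$ by $\emptyset$ for $n>N$ gives a tame Faltings filtration, and does not change $H^n(\tau F)$ for $n\leq N$. So $\tau F$ has coherent cohomology for every $F\in\DbZ(X)$. Consequently, on any coherent scheme, the $\otimes$-aisles correspond to the Faltings filtrations for which all these $\tau F$ are bounded.
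\end{remark}

\section{Codimension functions}

Call $\omega\in\cD(R)$ \textbf{dualizing for $\cD$} if $\mathbb D=\RHom(-,\omega)$ preserves $\cD(R)$ and the map $\mathrm{id}\to\mathbb D\mathbb D$ is invertible there. For $\cD=\Db$ this is what we mean by a dualizing complex; see \cite{GR} for duality on coherent schemes. For $\cD=\Perf$ one can always take $\omega=R$.

\begin{lemma}\label{lem:duality}
Let $\omega$ be dualizing for $\cD$ over $R$, and suppose that $d(x)=\depth_x\omega$ is finite on $Z$. Put $q=d-p$.
\begin{enumerate}
\item If $\tau$ preserves $\cD_Z(R)$, then $q$ is Thomason.
\item If $q$ is Thomason, then $\phi$ is tame and satisfies Proposition~\ref{prop:criterion}\textup{(a)}.
\end{enumerate}
\end{lemma}

\begin{proof}
For $F\in\cD_Z(R)$ and $x\in Z$, biduality and Lemma~\ref{lem:depth} give
\begin{equation}\label{eq:depth}
\depth_xF=d(x)-\sup(\mathbb DF)_x.
\end{equation}
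Hence $F\in\cV$ if and only if $\sup(\mathbb DF)_x\leq q(x)-1$ for all $x\in Z$.

(1) Let $x\in Z$ and let $n<q(x)$ be an integer. Choose a finite sequence $\mathbf a$ in $x$ such that $V(\mathbf a)\subseteq Z$ and $\inf\RG_{V(\mathbf a)}(\omega_x)=d(x)$. Put $G=\mathbb D(K(\mathbf a)[-n])$. Then $G_x$ lies in degrees at least $d(x)-n>p(x)$. So $B=\tau'G\in\cV\cap\cD_Z(R)$ satisfies $B_x=G_x$, and $\sup(\mathbb DB)_x=n$. The constructible closed set $\{z:\sup(\mathbb DB)_z\geq n\}$ thus contains $x$ and lies in $\{q>n\}$.

(2) The set $\{p=\infty\}=\{q=-\infty\}$ is stable under generalization in $Z$, so $\phi$ is tame. Let $\psi$ be the filtration of $q-1$. If $F_y\in\cV$, then $(\mathbb DF)_y\in\cU_\psi$. By Lemma~\ref{lem:lift}, it is a summand of $Q_y$ for some $Q\in\cD(R)\cap\cU_\psi$. After clearing denominators and dualizing, $s\cdot\mathrm{id}_F$ factors through $\mathbb DQ\in\cV$ for some $s\notin y$. Hence $s$ kills the identity of $\tau F$.
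\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
If $d-p$ is Thomason, apply Lemma~\ref{lem:duality}(2) and Proposition~\ref{prop:criterion} on the given affine cover. This shows that $\tau$ preserves $\DbZ(X)$.

Conversely, suppose it does. By \eqref{eq:depth}, $X$ has finite depth along $Z$, so $\phi$ is tame and Faltings by Theorem~\ref{thm:main}. Both conditions pass to affine opens, so $\tau$ preserves $\DbZ$ on each of them. By Lemma~\ref{lem:duality}(1), $d-p$ is locally Thomason, and hence Thomason. Conclude by Proposition~\ref{prop:aisles}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prufer}]
Write an affine open of $X$ as $\Spec R$, where $R=S/J$, $S=\Lambda[t_1,\dots,t_n]$ and $J$ is finitely generated. The ring $S$ is coherent \cite[\S7.3]{Glaz} and has weak dimension at most $n+1$. So $R$ is coherent and $\Db(S)=\Perf(S)$.

Put $\omega=\RHom_S(R,S)[n]$. Since $\RHom_R(-,\omega)=\RHom_S(-,S)[n]$, this is a dualizing complex for $R$. Its depth is the same over $R$ and over $S$, so Lemma~\ref{lem:depth} gives $\depth_x\omega=\depth_xS-n$.

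Let $(V,\mathfrak m)$ be the valuation ring $\Lambda_{f(x)}$. The local ring $S_x/\mathfrak mS_x$ is regular of dimension $h=n-\operatorname{trdeg}(\kappa(x)/\kappa(f(x)))$. If $\mathfrak m=0$, then $\depth_xS=h$. Otherwise, lift a regular system of parameters to $g_1,\dots,g_h\in S_x$. This is a regular sequence with $V$-flat quotient \cite[11.3.8]{EGA}. So $g_1,\dots,g_h,a$ is regular for each nonzero $a\in\mathfrak m$. The ideals generated by these sequences are cofinal among the proper finitely generated ideals of $S_x$. Hence $\depth_xS=h+1$. In both cases $\depth_x\omega=d(x)$.
\end{proof}

\begin{example}\label{ex:valuation}
Let $X=Z=\Spec V$ for a valuation ring $V$, so that $d=\varepsilon$. Apart from the two trivial $t$-structures, $\Db(V)$ has only those given by $p=0$ and $p=\varepsilon$, up to shift. If $V$ has rank two, the height function is Thomason and satisfies the weak Cousin condition, but it is not on this list.
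\end{example}

\section{Restriction to perfects}

\begin{proof}[Proof of Theorem~\ref{thm:perf}]
By Proposition~\ref{prop:aisles}, we must decide when $\tau$ preserves $\Perf_Z(X)$. The stated conditions are sufficient, by Lemma~\ref{lem:duality}(2) and Proposition~\ref{prop:criterion} on affine opens with $\omega=\cO_X$.

Conversely, suppose $\tau$ preserves $\Perf_Z(X)$. On an affine open $U$, every object of $\Perf_Z(U)$ is a summand of the restriction of an object of $\Perf_Z(X)$ \cite[5.2.2]{TT}. So $\tau$ preserves $\Perf_Z(U)$, and by Lemma~\ref{lem:lift}(2) it preserves each $\Perf_Z(\cO_{X,y})$. Lemma~\ref{lem:duality}(1) shows that $q=d-p$ is Thomason.

Let $p(x)$ be finite and put $Z_x=Z\cap\Spec\cO_{X,x}$. On $Z_x$ we have $p\leq p(x)$ and $q\leq q(x)$, so both functions are finite there. Hence $d$ is Thomason on $Z_x$, because
\[
\{d\geq n\}=\bigcup_{i\in\ZZ}\{p\geq i\}\cap\{q\geq n-i\}.
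\]
For $y\in Z_x$, choose a proper finitely generated ideal $I\subseteq\cO_{X,y}$ with $p=p(y)$ on $V(I)$. By Lemma~\ref{lem:tau}(4), standard truncations preserve $\Perf_{V(I)}(\cO_{X,y})$. By Lemma~\ref{lem:approx}(2), every finitely presented module supported in $V(I)$ is then perfect.

Now consider the constant function $0$ on $Z_x$. We have just checked Proposition~\ref{prop:criterion}(b) for it. Tameness and (a) follow from Lemma~\ref{lem:duality}(2), since $d$ is Thomason on $Z_x$. So standard truncations preserve $\Perf_Z(\cO_{X,x})$. Another application of Lemma~\ref{lem:approx}(2) shows that $X$ is regular along $Z$ at $x$.
\end{proof}

\begin{remark}\label{rem:perf}
Let $X$ be Noetherian and $Z$ closed. If $p$ and $d-p$ are Thomason, then the sets $\{p=\infty\}$ and $\{p=-\infty\}$ are stable under both specialization and generalization in $Z$. So they are unions of connected components. Theorem~\ref{thm:perf} requires the other components to lie in the regular locus. There $d(x)=\dim\cO_{X,x}$, and $d-p$ is Thomason exactly when the weak Cousin condition holds. This recovers \cite[Theorem 1.3 and Corollary 1.4]{CLMP}, the latter without its excellence and dimension hypotheses.
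\end{remark}

\section{Infinite depth}

Let $k$ be a field. For $n\geq1$, let $S_n$ be a polynomial ring over $k$ in $2n+1$ variables, and let $\mathfrak m_n$ be the ideal they generate. Naming the variables afresh at each step, define
\[
S_n=k[\mathbf z,a,b]\longrightarrow S_{n+1}=k[\mathbf z,u_1,v_1,u_2,v_2],\qquad a\mapsto u_1v_1,\quad b\mapsto u_2v_2,
\]
where $\mathbf z=(z_1,\dots,z_{2n-1})$. These maps are faithfully flat. Put $R=\bigcup_nS_n$. Every finitely presented $R$-module is extended from some $S_n$, and so is perfect. Thus $R$ is a coherent domain with $\Db(R)=\Perf(R)$.

For a prime $x$ of $R$, put $x_n=x\cap S_n$. The ideals $x_nR_x$ are cofinal among the proper finitely generated ideals of $R_x$. Flatness therefore gives $d(x)=\sup_n\height x_n$, and these heights are nondecreasing. In the variables above, define closed subschemes of $\Spec R$ by
\[
W_n=V(\mathbf z,u_1,v_2)\cup V(\mathbf z,v_1,u_2),\qquad L_n=V(\mathbf z,u_1,u_2),\qquad L'_n=V(\mathbf z,v_1,v_2).
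\]
Their union is $V(\mathfrak m_nR)$. We have $d\geq2n+1$ on this union, and $d\geq2n+2$ on $W_n\cap(L_n\cup L'_n)$. Set $W_0=\emptyset$.

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
(1) The formula for $d$ shows that it is Thomason. It is zero at the generic point and infinite at the prime $\bigcup_n\mathfrak m_n$, so its filtration is not tame. By Lemma~\ref{lem:depth}, for this filtration a perfect complex $E$ lies in $\cU$ if $E^\vee\in D^{\geq0}$, and in $\cV$ if $E^\vee\in D^{<0}$. Dualizing standard truncation triangles shows that its $t$-structure restricts.

(2) Put $(p(x),q(x))=(n+1,n)$ if $d(x)=2n+1$ and $x\in W_n$. At all other points put $p=\lfloor d/2\rfloor$ and $q=\lceil d/2\rceil$, both being $\infty$ where $d=\infty$. For $n\geq0$,
\begin{align*}
\{p\geq n+1\}&=\{d\geq2n+2\}\cup W_n,\\
\{q\geq n+1\}&=\{d\geq2n+2\}\cup(\{d=2n+1\}\setminus W_n).
\end{align*}
The first set is Thomason. For the second, suppose $d(x)=2n+1$ and $x\notin W_n$. Choose $m>n$ with $\height x_m=2n+1$. A point $y\in V(x_mR)$ either has $d(y)\geq2n+2$, or has $y_m=x_m$ and so lies outside $W_n$. Hence $V(x_mR)\subseteq\{q\geq n+1\}$, and $q$ is Thomason.

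From now on $\cU$, $\cV$ and $\tau$ refer to $p$. A perfect complex $F$ has $\depth_xF\geq p(x)+1$ if and only if $\sup F^\vee_x\leq q(x)-1$. This follows from Lemma~\ref{lem:depth}, both conditions being automatic when $d(x)=\infty$. So the factorization argument of Lemma~\ref{lem:duality}(2) applies: if $F_y\in\cV$, then $s\cdot\mathrm{id}_F$ factors through an object of $\cV$ for some $s\notin y$. Such an $s$ kills $T(F)$. Taking $F=M[-j]$ with $j>p(y)$ shows that the filtration is Faltings.

It remains to find an unbounded truncation. Put $E_n=(R/\mathfrak m_nR)[-n-1]$ and $C_n=\cO_{L_n\cup L'_n}$. Flat base change from $S_{n+1}$ gives exact sequences
\begin{gather*}
0\to N_n\to R/\mathfrak m_nR\to C_n\to0,\\
0\to C_n\to\cO_{L_n}\oplus\cO_{L'_n}\to R/\mathfrak m_{n+1}R\to0,
\end{gather*}
where $N_n$ is nonzero and supported in $W_n$. In particular, $N_n[-n-1]\in\cU$.

The dual of $\cO_{L_n}[-n-1]$ is $\cO_{L_n}[-n]$, and $q\geq n+1$ on $L_n$. Hence $\cO_{L_n}[-n-1]\in\cV$, and likewise for $L'_n$. By Lemma~\ref{lem:tau}(3), the second sequence gives $\tau(C_n[-n-1])\cong\tau E_{n+1}$. The first then gives a triangle
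\[
N_n[-n-1]\to\tau E_n\to\tau E_{n+1}.
\]
Since $\tau E_{n+1}\in D^{\geq n+2}$, we get $H^{n+1}(\tau E_n)=N_n$, and $H^i(\tau E_n)=H^i(\tau E_{n+1})$ for $i>n+1$. Therefore $H^{n+1}(\tau E_1)=N_n\neq0$ for every $n\geq1$, and $\tau E_1\notin\Db(R)$.
\end{proof}

\end{document}
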